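# Random walks ending at their maximum: a short real-variable proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hackl, Heuberger, Prodinger and Wagner found the asymptotics of simple random walks that stay non-negative and end at their maximum, and thereby proved Zhao's conjecture on bidirectional ballot sequences. We give one short proof of both of their main theorems. The key fact is that, up to an error smaller than every power of $n$, the probability of such a walk of length $n$ is
$$\int_0^{\pi/2}\frac{\sin^d\theta\,\cos^n\theta}{\theta}\,d\theta ,$$
where $d=1$ for the reflecting walk and $d=2$ for the free walk. This follows from a single application of the Euler–Maclaurin formula and a geometric series. We also correct one coefficient and widen the range of the local limit theorem.

## 1. Introduction

Let $X_k$ be the simple symmetric random walk on $\mathbb Z$ with $X_0=0$. We treat two models together:

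- $d=1$: the reflecting walk $S_k=|X_k|$;
- $d=2$: the free walk $S_k=X_k$.

Put
$$w_n(h)=\mathbb P(0\le S_0,\dots,S_n\le h,\ S_n=h),\qquad m_r=\sum_{h\ge0}(h+d)^r\,w_n(h).$$
Clearly $w_n(h)=0$ unless $h\le n$ and $h\equiv n$. All congruences are modulo 2. The total probability $m_0$ is called $p_n$ for $d=1$ and $q_n$ for $d=2$. The *height* $H_n$ has law $\mathbb P(H_n=h)=w_n(h)/m_0$.

A *bidirectional ballot sequence* is a 0–1 word in which every non-empty prefix and suffix has more ones than zeros. Let $B_n$ count those of length $n$. Deleting the first and last letters, and reading the rest as steps $\pm1$, shows that $B_n=2^{n-2}q_{n-2}$.

### Previous results

Bousquet-Mélou and Ponty [2, Proposition 4.1] proved $B_n\sim2^n/(4n)$ by singularity analysis. Zhao [7] independently proved $B_n=\Theta(2^n/n)$ and conjectured that
$$B_n/2^n=\frac1{4n}+\frac1{6n^2}+O(n^{-3}).$$
A later geometric approach of Miller, Peterson, Sprunger and Van Peski [5] gives the order of magnitude, but not the constant.

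The strongest results are due to Hackl, Heuberger, Prodinger and Wagner [4, Theorems 2 and 3 and Corollary 4.2]. I know of no proof of them other than theirs. They are collected in Theorem A, with two corrections explained in Section 6. We write $\beta(s)=\sum_{k\ge0}(-1)^k(2k+1)^{-s}$ and $G=\beta(2)$.

**Theorem A.** *As $n\to\infty$, the following hold. The expansions in (a) and (b) continue to all orders.*

**(a) Probabilities.**
$$p_n=\sqrt{\frac{\pi}{2n}}\Big(1-\frac5{12n}+\frac{127}{480n^2}-\frac{1571}{8064n^3}+\frac{43661}{276480n^4}+O(n^{-5})\Big),$$
$$q_n=\frac1n-\frac4{3n^2}+\frac{88}{45n^3}-\frac{976}{315n^4}+\frac{3488}{675n^5}-\frac{276928}{31185n^6}+O(n^{-7}),$$
$$\frac{B_n}{2^n}=\frac1{4n}+\frac1{6n^2}+\frac7{45n^3}+\frac{10}{63n^4}+\frac{764}{4725n^5}+\frac{4952}{31185n^6}+O(n^{-7}).$$

**(b) Mean and variance.** *For $d=1$,*
$$\mathbb EH_n=-1+2G\sqrt{\frac{2n}\pi}\Big(1+\frac5{12n}-\frac{131}{1440n^2}+\frac{1129}{24192n^3}+O(n^{-4})\Big),$$
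$$\mathbb VH_n=\frac{\pi^3-32G^2}{4\pi}n+\frac{\pi^3-40G^2}{6\pi}-\frac{\pi^3-12G^2}{180\pi n}+\frac{11\pi^3-265G^2}{1890\pi n^2}+O(n^{-3}).$$
*For $d=2$,*
$$\mathbb EH_n=-2+\sqrt{\frac{\pi^3n}8}\Big(1+\frac3{4n}-\frac{539}{1440n^2}+\frac{50713}{120960n^3}+O(n^{-4})\Big),$$
$$\mathbb VH_n=\frac{28\zeta(3)-\pi^3}8n+\frac{224\zeta(3)-9\pi^3}{48}-\frac{1792\zeta(3)-67\pi^3}{2880n}+\frac{107520\zeta(3)-4189\pi^3}{120960n^2}+O(n^{-3}).$$

**(c) Moments.** *For each integer $r\ge1$ we have $\mathbb EH_n^r\sim\mu_rn^{r/2}$, where*
$$\mu_r=\begin{cases}\dfrac{2^{r/2+2}}\pi\,\Gamma\big(\tfrac r2+1\big)\,\beta(r+1),&d=1,\\[2mm] \dfrac r{\sqrt\pi}\,\Gamma\big(\tfrac{r+1}2\big)\,(2^{r+1}-1)\,2^{-r/2}\,\zeta(r+1),&d=2.\end{cases}$$

**(d) Local limit theorem.** *Let $h\equiv n$ and $\eta=h/\sqrt n$. Uniformly for $3d/\sqrt{\log n}<\eta<\frac12\sqrt{\log n}$,*
$$\mathbb P(H_n=h)\sim\frac{2\rho_d(\eta)}{\sqrt n},$$
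*where*
$$\rho_1(y)=\frac{\sqrt{2\pi}}{y^2}\sum_{k\ge0}(-1)^k(2k+1)e^{-\pi^2(2k+1)^2/(8y^2)}=\frac{4y}\pi\sum_{j\ge0}(-1)^j(2j+1)e^{-(2j+1)^2y^2/2},$$
$$\rho_2(y)=\frac{2\pi^2}{y^3}\sum_{k\ge1}(-1)^{k-1}k^2e^{-\pi^2k^2/(2y^2)}=\sqrt{\frac8\pi}\sum_{j\ge0}\big((2j+1)^2y^2-1\big)e^{-(2j+1)^2y^2/2}.$$

### What is new

We derive (a) and (b) from the following closed forms. Here $a_n\simeq b_n$ means that $a_n-b_n=O(n^{-Q})$ for every fixed $Q$.

**Theorem B.** *For $d=1$,*
$$p_n\simeq\int_0^{\pi/2}\frac{\sin\theta\cos^n\theta}\theta\,d\theta,\qquad m_1\simeq2G,\qquad m_2\simeq-\frac{\pi^2}4\int_0^{\pi/2}\Big(\frac{\sin\theta\cos^n\theta}\theta\Big)'\,\frac{d\theta}\theta .$$
*For $d=2$,*
$$q_n\simeq\int_0^{\pi/2}\frac{\sin^2\theta\cos^n\theta}\theta\,d\theta,\qquad m_1\simeq\frac\pi2\int_0^{\pi/2}\frac{\sin^2\theta\cos^n\theta}{\theta^2}\,d\theta,\qquad m_2\simeq\frac72\zeta(3).$$

We also prove (d) in the wider range $\pi d/(2\sqrt{\log n})\le\eta\le\sqrt{\log n}$.

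The proof in [4] has four stages:

1. It extracts binomial sums from Chebyshev generating functions by contour integration.
2. It expands the binomial coefficients in a two-variable Stirling series.
3. It analyses the resulting double sums by Mellin inversion, separately for each model.
4. It recombines the contributions by computer algebra. For $d=2$, logarithmic and parity-dependent terms appear, and are observed to cancel in the computation.

We need none of these stages. We write $w_n(h)$ as a sum over eigenvalues and sum over $h$ *before* expanding anything in $n$. Logarithmic and parity-dependent terms never arise, so they are absent at every order. The coefficients can be computed by hand.

### Standard tools

Besides Fourier series and the Chernoff bound $\mathbb P(|X_n|\ge h)\le2e^{-h^2/(2n)}$, we use two textbook facts [6, Chapters 8 and 3].

**Euler–Maclaurin formula.** Let $M\ge2$ and $f\in C^M(\mathbb R)$, and suppose $f,\dots,f^{(M)}$ decay exponentially at $\pm\infty$. There are then no boundary terms, and
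$$\Big|\sum_{N\equiv a}f(N)-\frac12\int_{\mathbb R}f\Big|\le C_M\int_{\mathbb R}|f^{(M)}|\qquad(a=0,1).\tag{1}$$

**Watson's lemma.** Let $F$ be continuous on $[0,\infty)$, of at most exponential growth, and equal to $\sum F_jv^j$ near $0$. Then we have the asymptotic expansions
$$\begin{aligned}\mathcal I[F]&:=\int_0^\infty e^{-nv}F(v)\,dv\sim\sum_{j\ge0}\frac{j!\,F_j}{n^{j+1}},\\ \mathcal J[F]&:=\int_0^\infty e^{-nv}F(v)\frac{dv}{\sqrt{2v}}\sim\sqrt{\frac\pi{2n}}\sum_{j\ge0}\frac{(2j-1)!!\,F_j}{(2n)^j}.\end{aligned}\tag{2}$$

The eigenvalue formula in Lemma 1 is classical; compare [3, §XIV.5]. Beaton, Guttmann, Jensen and Lawler [1, §3] use the same diagonalization for walks weighted by their height, in a different asymptotic regime. The damping factor in Lemma 2 is Abel's summation method.

## 2. Replacing the sum by an integral

Define
$$\lambda_k=\Big(k+\frac d2\Big)\pi,\qquad g(\theta)=\begin{cases}\sin^d\theta\,\cos^n\theta,&0\le\theta\le\pi/2,\\0,&\theta>\pi/2.\end{cases}$$
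The function $g$ is of class $C^{n-1}$. We will use the inequality $\cos\theta\le e^{-\theta^2/2}$ on $[0,\pi/2]$, which follows by integrating $\tan\theta\ge\theta$.

**Lemma 1.** *If $n\ge1$, $h\equiv n$ and $N=h+d\ge1$, then*
$$w_n(h)=\frac4N\sum_{k\ge0}(-1)^k\,g(\lambda_k/N).\tag{3}$$

*Proof.* For $N=1$ both sides vanish, so let $N\ge2$.

The transition matrix of the simple walk killed on leaving $\{1,\dots,L-1\}$ has orthonormal eigenvectors $x\mapsto\sqrt{2/L}\,\sin(xj\pi/L)$ and eigenvalues $\cos(j\pi/L)$, for $1\le j<L$. This walk therefore goes from $a$ to $L-1$ in $n$ steps with probability
$$\frac2L\sum_{j=1}^{L-1}(-1)^{j-1}\sin\frac{aj\pi}L\,\sin\frac{j\pi}L\,\cos^n\frac{j\pi}L .$$
If $L-1-a\equiv n$, the terms $j$ and $L-j$ are equal, and a term $j=L/2$ vanishes. We may then sum over $j<L/2$ and double.

For $d=2$, take $L=N$, $a=1$ and $j=k+1$. For $d=1$, take $L=2N$ and $a=N$, and multiply by 2 for the two endpoints $X_n=\pm h$. In this case only $j=2k+1$ contributes, and $\sin(aj\pi/L)=(-1)^k$. ∎

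For $u>0$ let $K_r(u)=\sum_{k\ge0}(-1)^k\lambda_k^re^{-\lambda_ku}$. Then $K_r=(-1)^rK_0^{(r)}$, and $K_0$ is a geometric series:
$$K_0(u)=\frac1{2\cosh(\pi u/2)}\quad(d=1),\qquad K_0(u)=\frac{1-\tanh(\pi u/2)}2\quad(d=2).\tag{4}$$
So each $K_r$ extends smoothly to $u=0$ and decays exponentially as $u\to\infty$. In both models, $K_0(0)=\frac12$ and $K_d(0)=0$.

**Lemma 2.** *Fix integers $r\ge0$ and $M\ge r+2$. Uniformly in $t>0$ and $n>M$,*
$$\sum_{h\ge0}(h+d)^re^{-t(h+d)}w_n(h)=2\int_0^{\pi/2}\frac{g(\theta)}{\theta^{r+1}}\,K_r(t/\theta)\,d\theta+O\big(n^{(r-M)/2}\big).\tag{5}$$

*Proof.* Let $f_k(x)=x^{r-1}e^{-tx}g(\lambda_k/x)$ for $x>0$, and $f_k(x)=0$ otherwise. Then $f_k$ vanishes for $x\le2k+d$ and belongs to $C^M(\mathbb R)$. By (3), the left side of (5) equals
$$4\sum_{k\ge0}(-1)^k\sum_{N\equiv n+d}f_k(N).\tag{6}$$
The interchanges here and below are justified by the bound $\sum_k|f_k(x)|\le x^re^{-tx}$ for $x>0$.

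To apply (1), we bound derivatives using the operator $D$ given by $(DF)(x)=xF'(x)$. Implied constants depend only on $r$ and $M$.

On $[0,\pi/2]$, regard $g$ as $\sin^d\theta$ times $n$ separate cosines, and expand $D^jg$ by the product rule for $j\le M$. There are $O(n^i)$ terms in which exactly $i$ of the cosines are differentiated. Since $D^\ell\cos\theta=O(\theta^2)$ for $1\le\ell\le M$, we get
$$D^jg(\theta)=O\Big(\sum_{i\le j}(n\theta^2)^i\cos^{n-i}\theta\Big)=O\big(e^{-n\theta^2/4}\big).$$
For the three factors of $f_k$ we have
$$D^jx^{r-1}=O(x^{r-1}),\qquad D^je^{-tx}=O(1),\qquad D^j[g(\lambda_k/x)]=(-1)^j(D^jg)(\lambda_k/x).$$
The middle bound is uniform in $t$, because $D^je^{-tx}$ is $e^{-tx}$ times a fixed polynomial in $tx$. The identity $x^Mf^{(M)}=D(D-1)\cdots(D-M+1)f$ now gives
$$\int|f_k^{(M)}|=O\Big(\int_0^\infty x^{r-1-M}e^{-n\lambda_k^2/(4x^2)}\,dx\Big)=O\big((\lambda_k\sqrt n)^{r-M}\big).$$

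These bounds sum over $k$ to $O(n^{(r-M)/2})$. By (1), we may therefore replace each inner sum in (6) by
$$\frac12\int f_k=\frac12\int_0^{\pi/2}\frac{g(\theta)}{\theta^{r+1}}\,\lambda_k^r\,e^{-\lambda_kt/\theta}\,d\theta,$$
where we substituted $x=\lambda_k/\theta$. Summing over $k$ gives (5). ∎

## 3. The closed forms

Fix $n$ and let $t\downarrow0$ in (5). The left side is a finite sum and tends to $m_r$. Write $T_r(t)$ for the main term on the right. The error is uniform in $t$, and $M$ is arbitrary, so
$$m_r\simeq\lim_{t\downarrow0}T_r(t)$$
whenever this limit exists.

We find the limits by dominated convergence. Put $\gamma(\theta)=g(\theta)/\theta^d$. Then $0\le\gamma\le1$, $\gamma(0+)=1$, and $\gamma'(\theta)/\theta$ is bounded for fixed $n$.

**Case $r<d$.** The integrand is bounded, so
$$T_r(t)\to2K_r(0)\int_0^{\pi/2}\frac{g(\theta)}{\theta^{r+1}}\,d\theta .$$
Since $2K_0(0)=1$, this proves the formulas for $p_n$ and $q_n$. For $d=2$ we have $2K_1(0)=\pi/2$, which gives $m_1$.

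**Case $r=d$.** Substitute $u=t/\theta$. As $K_d(u)/u$ is integrable,
$$T_d(t)=2\int_0^\infty\gamma(t/u)\frac{K_d(u)}u\,du\ \to\ 2\int_0^\infty\frac{K_d(u)}u\,du=:\kappa_d .$$
This constant does not depend on $n$.

**Case $d=1$, $r=2$.** We have $\frac{\partial}{\partial\theta}K_1(t/\theta)=t\theta^{-2}K_2(t/\theta)$. Integrate by parts. The boundary terms vanish because $K_1(\infty)=0$ and $\gamma(\pi/2)=0$, so
$$T_2(t)=-2\int_0^{\pi/2}\frac{\gamma'(\theta)}\theta\cdot\frac{K_1(t/\theta)}{t/\theta}\,d\theta\ \to\ -\frac{\pi^2}4\int_0^{\pi/2}\frac{\gamma'(\theta)}\theta\,d\theta .$$
Here we used that, by (4), $K_1(u)/u$ is bounded and tends to $\pi^2/8$ as $u\to0$.

This proves Theorem B except for the values of $\kappa_1$ and $\kappa_2$, which we read off at the end of the next section.

## 4. The local limit theorem and the moments

On $[0,\pi/2]$ we have $0\le1-e^{\theta^2/2}\cos\theta=O(\theta^4)$. Bernoulli's inequality therefore gives
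$$g(\theta)=\theta^de^{-n\theta^2/2}\big(1+O(\theta^2+n\theta^4)\big).\tag{7}$$
This holds trivially for $\theta>\pi/2$ as well. Inserting it into $m_0\simeq\int g(\theta)\,d\theta/\theta$ yields
$$m_0=c_d\,n^{-d/2}\big(1+O(1/n)\big),\qquad c_1=\sqrt{\pi/2},\quad c_2=1.\tag{8}$$

**The density.** Let $\varphi(x)=e^{-x^2/2}/\sqrt{2\pi}$. For $y>0$, the periodized Gaussian has the Fourier series
$$\sum_{j\in\mathbb Z}(-1)^{dj}\varphi(x+2jy)=\frac1{2y}\sum_{k\in\mathbb Z}e^{-\lambda_k^2/(2y^2)}e^{i\lambda_kx/y}.$$
Differentiate $d$ times at $x=y$, and use $e^{i\lambda_k}=(-1)^ki^d$. Pairing $j$ with $-1-j$ and $k$ with $-d-k$, we obtain
$$\frac2y\sum_{k\ge0}(-1)^k\Big(\frac{\lambda_k}y\Big)^de^{-\lambda_k^2/(2y^2)}=4\sum_{j\ge0}(-1)^{d(j+1)}\varphi^{(d)}\big((2j+1)y\big).\tag{9}$$
The two sides are $c_d$ times the two series for $\rho_d(y)$ in Theorem A, so those series agree. Using the left side near $0$ and the right side near $\infty$, we see that $\rho_d(0+)=0$, that $\rho_d'$ is bounded, and that $\rho_d$ has Gaussian decay.

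**Proof of (d).** The absolute error in (7) is $O(n^{-1-d/2}e^{-n\theta^2/4})$. Since $\lambda_k\ge k+1$,
$$\frac1N\sum_{k\ge0}e^{-n\lambda_k^2/(4N^2)}\le\int_0^\infty e^{-nx^2/4}\,dx=O(n^{-1/2}).$$
Substituting (7) into (3) therefore gives
$$w_n(h)=n^{-(d+1)/2}\big(2c_d\,\rho_d(N/\sqrt n)+O(1/n)\big).$$
Divide by (8) and use the boundedness of $\rho_d'$ to replace $N$ by $h$. Uniformly over **all** $h\ge0$ with $h\equiv n$, we get
$$\mathbb P(H_n=h)=\frac2{\sqrt n}\,\rho_d\Big(\frac h{\sqrt n}\Big)+O\Big(\frac1n\Big).\tag{10}$$

It remains to see where the main term dominates. For $y\le3/2$, the left side of (9) is an alternating series with strictly decreasing terms. For $y\ge3/2$, the right side is such a series if $d=1$, and has positive terms if $d=2$. Hence $\rho_d>0$ on $(0,\infty)$. The first terms dominate as $y\to0$ and $y\to\infty$ respectively, so
$$\rho_d(y)\asymp y^{-d-1}e^{-\pi^2d^2/(8y^2)}\quad(y\le\tfrac32),\qquad\rho_d(y)\asymp y^de^{-y^2/2}\quad(y\ge\tfrac32).$$
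Thus $\rho_d(\eta)$ is at least a constant times $\sqrt{(\log n)/n}$ for $\pi d/(2\sqrt{\log n})\le\eta\le\sqrt{\log n}$. In this range, which contains the stated one, (10) gives (d). ∎

**Proof of (c).** Since $w_n(h)\le\mathbb P(|X_n|\ge h)\le2e^{-h^2/(2n)}$, the heights $h>\sqrt n\log n$ contribute $o(1)$ to $\mathbb E(H_n/\sqrt n)^r$. For the other heights we use (10). The errors add up to $O(n^{-1/2}\log^{r+1}n)$, and the main terms form a Riemann sum of mesh $2/\sqrt n$. Hence
$$\mathbb E\Big(\frac{H_n}{\sqrt n}\Big)^r\to\int_0^\infty y^r\rho_d(y)\,dy=\frac4{c_d}\sum_{j\ge0}\frac{(-1)^{dj}}{(2j+1)^{r+1}}\int_0^\infty x^r(-1)^d\varphi^{(d)}(x)\,dx .$$
We integrated the right side of (9) termwise, which is justified by absolute convergence for $r\ge1$.

- For $d=1$, the sum is $\beta(r+1)$ and the integral is $2^{r/2}\,\Gamma(\frac r2+1)/\sqrt{2\pi}$.
- For $d=2$, the sum is $(1-2^{-r-1})\zeta(r+1)$ and the integral is $r\,2^{r/2-1}\,\Gamma(\frac{r+1}2)/\sqrt\pi$.

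In both cases the limit is $\mu_r$. ∎

**End of the proof of Theorem B.** By (8) and (c), $m_d=m_0\,\mathbb E(H_n+d)^d\to c_d\mu_d$. Since $m_d\simeq\kappa_d$, we have $\kappa_d=c_d\mu_d$. That is, $\kappa_1=2G$ and $\kappa_2=\frac72\zeta(3)$. ∎

## 5. The coefficients: proof of (a) and (b)

Substitute $\cos\theta=e^{-v}$, so that $dv=\tan\theta\,d\theta$, and put
$$A(v)=\frac{\tan\theta}\theta,\qquad Y(v)=\frac{\sqrt{2v}}\theta .$$
Since $\tan^2\theta=e^{2v}-1$, the arctangent series gives, near $v=0$,
$$\frac1A=\sum_{j\ge0}\frac{(1-e^{2v})^j}{2j+1},\qquad Y=A\sqrt{\frac{2v}{e^{2v}-1}}.\tag{11}$$
So $A$ and $Y$ are analytic at $0$. Also, $A$, $A'$ and $Y$ are $O(e^v)$ on $[0,\infty)$.

In the notation of (2), Theorem B and the identity $B_n=2^{n-2}q_{n-2}$ give
$$B_n/2^n\simeq\tfrac14\,\mathcal I[A],\qquad q_n\simeq\mathcal I[e^{-2v}A],\qquad p_n\simeq\mathcal J[e^{-v}Y],$$
$$m_1\simeq\frac\pi2\,\mathcal J[e^{-2v}AY]\quad(d=2),$$
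$$m_2\simeq\frac{\pi^2}4\Big(n\,\mathcal J[e^{-v}AY]+\mathcal J[e^{-v}(A-A')Y]\Big)\quad(d=1).$$
The last formula uses $\gamma=e^{-(n+1)v}A$.

Watson's lemma now gives expansions to all orders. The Taylor coefficients we need follow from (11):

| $F$ | $F_0$ | $F_1$ | $F_2$ | $F_3$ | $F_4$ | $F_5$ |
|---|---|---|---|---|---|---|
| $A$ | $1$ | $\frac23$ | $\frac{14}{45}$ | $\frac{20}{189}$ | $\frac{382}{14175}$ | $\frac{2476}{467775}$ |
| $Y$ | $1$ | $\frac16$ | $\frac7{360}$ | $-\frac{17}{15120}$ | $-\frac{1219}{1814400}$ | |
| $e^{-2v}A$ | $1$ | $-\frac43$ | $\frac{44}{45}$ | $-\frac{488}{945}$ | $\frac{436}{2025}$ | $-\frac{34616}{467775}$ |
| $e^{-v}Y$ | $1$ | $-\frac56$ | $\frac{127}{360}$ | $-\frac{1571}{15120}$ | $\frac{43661}{1814400}$ | |
| $e^{-2v}AY$ | $1$ | $-\frac76$ | $\frac{31}{40}$ | $-\frac{5753}{15120}$ | | |
| $e^{-v}AY$ | $1$ | $-\frac16$ | $\frac{13}{120}$ | $-\frac{67}{3024}$ | | |
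| $e^{-v}(A-A')Y$ | $\frac13$ | $-\frac7{30}$ | $\frac{187}{2520}$ | | | |

Inserting the rows $A$, $e^{-2v}A$ and $e^{-v}Y$ into (2) gives (a). In particular, Zhao's conjecture comes from $A(v)=1+\frac23v+O(v^2)$. It needs only Section 2 with $r=0$ and the first case of Section 3.

For (b), we have $\mathbb EH_n=m_1/m_0-d$, and dividing the series gives the stated means. The variance is $m_2/m_0-(m_1/m_0)^2$. Up to $O(n^{-3})$, its two terms are:

| | $m_2/m_0$ | $(m_1/m_0)^2$ |
|---|---|---|
| $d=1$ | $\frac{\pi^2}4\big(n+\frac23-\frac1{45n}+\frac{22}{945n^2}\big)$ | $\frac{8G^2}\pi\big(n+\frac56-\frac1{120n}+\frac{53}{3024n^2}\big)$ |
| $d=2$ | $\frac{7\zeta(3)}2\big(n+\frac43-\frac8{45n}+\frac{16}{63n^2}\big)$ | $\frac{\pi^3}8\big(n+\frac32-\frac{67}{360n}+\frac{4189}{15120n^2}\big)$ |

Subtracting gives the stated variances. This completes the proof of Theorem A. ∎

## 6. Two corrections

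Theorem A agrees with the arXiv version of [4] except in two places.

1. The local limit theorem for the free walk needs the hypothesis $h\equiv n$. This is left implicit in [4, Theorem 3].

2. In [4, Theorem 2], the coefficient of $\sqrt{2\pi}\,n^{-9/2}$ in $p_n$ is printed as $-1896913/184320$. The correct value is $43661/552960$, which is larger by $280/27$. In the method of [4], the term $\alpha^{16}/(4!\,6^4m^{12})$ in the expansion of $\binom{2m}{m-\alpha}$ contributes exactly
$$\frac12\cdot\frac{8!\cdot2^4}{4!\,6^4}=\frac{280}{27}$$
to this coefficient. This suggests that the series was truncated one term too early in the computation.

## References

[1] N. R. Beaton, A. J. Guttmann, I. Jensen and G. F. Lawler, *Compressed self-avoiding walks, bridges and polygons*, J. Phys. A 48 (2015); arXiv:1506.00296.

[2] M. Bousquet-Mélou and Y. Ponty, *Culminating paths*, Discrete Math. Theor. Comput. Sci. 10 (2008); arXiv:0706.0694.

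[3] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed., Wiley, 1968.

[4] B. Hackl, C. Heuberger, H. Prodinger and S. Wagner, *Analysis of bidirectional ballot sequences and random walks ending in their maximum*, Ann. Comb. 20 (2016); arXiv:1503.08790.

[5] S. J. Miller, C. Peterson, C. Sprunger and R. Van Peski, *The bidirectional ballot polytope*, Integers 18 (2018); arXiv:1708.02399.

[6] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[7] Y. Zhao, *Constructing MSTD sets using bidirectional ballot sequences*, J. Number Theory 130 (2010); arXiv:0908.4442.
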